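# A Short Proof of Validity and Minimax Optimality for a Two-Sample Test on Weighted Persistence Intensity Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Kim and Kim (2026) proved that a studentized kernel test for equality of persistence intensity functions is uniformly asymptotically valid and minimax optimal over anisotropic Sobolev balls. We give a short, self-contained proof under the same assumptions. Normality follows from a differential equation for the characteristic function, obtained by removing two observations and applying one Cauchy–Schwarz bound. No martingales, covariance operators or Gaussian comparisons are needed. In the lower bound, a Sobolev estimate that held with high probability becomes deterministic, and a single radial retraction computes the required Čech persistence diagrams. The normal approximation comes with a rate, which also yields the guarantees for the bandwidth-aggregated test.

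## 1 Introduction

Suppose that each subject in two groups is summarized by a persistence diagram. Do the groups have, on average, the same number of topological features in every region of the birth–death plane? This asks whether their *persistence intensity functions* agree. The two diagram distributions may differ even when the answer is yes, so the observations need not be exchangeable under the null hypothesis.

Han, Kim and Kim (2026), hereafter HKK, address the question with a studentized kernel statistic. Their main result has three parts:

1. The statistic is uniformly asymptotically normal under the null hypothesis.
2. With sample sizes $n\asymp m$ and effective smoothness $\bar s$, the test detects weighted intensity differences of size $(n+m)^{-\bar s/(2\bar s+1)}$.
3. No asymptotically valid test does better by more than a constant factor.

This paper reproves all three parts. The results are due to HKK, and our contribution is the simpler argument.

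### 1.1 Related work

**The original proof.** For normality, HKK establish five estimates for random elements of a reproducing kernel Hilbert space and their covariance operators. They then write the statistic as a martingale, bound the variances of four parts of its conditional variance, and verify a Lindeberg condition. Their lower bound uses a weighted convolution inequality and a high-probability Sobolev estimate from Albert et al. (2022). Its topological part takes seven claims and five lemmas.

**Degenerate U-statistics.** The classical normal limit theorems are those of Hall (1984) and de Jong (1987); see Döbler (2023) for a quantitative version. Kernels with bounded operator norm and diverging $L^2$ norm are studied by Robins et al. (2016). Huang et al. (2023) compare U-statistics with Gaussian quadratic forms, and Liu et al. (2026) obtain optimal rates for fixed kernels, where the limit is not normal. We use none of these results. The idea of deriving a differential equation for the characteristic function is due to Tikhomirov (1980), following Stein (1972). Götze and Tikhomirov (1999) treat the related case of quadratic forms in real variables.

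**Kernel tests and circular point clouds.** The bias–variance analysis of power is standard (Fromont et al., 2013; Schrab et al., 2023). Li and Yuan (2024) studied studentized kernel tests with shrinking bandwidths for densities. The random-sign construction for lower bounds is that of Ingster (1993). Čech complexes built from arcs of a circle were classified by Adamaszek et al. (2016).

### 1.2 Our contributions

The first simplification is the proof of normality. When two observations are removed from the statistic, its exponential factors into a function of the first observation and a function of the second, apart from their direct interaction. A bilinear bound on the kernel then controls the error. That bound is an instance of Schur's test, proved by one application of Cauchy–Schwarz. There is no conditional variance whose concentration must be shown.

The second simplification is in the lower bound. An elementary inequality between powers reduces fractional smoothness to integer derivatives, and shows that every perturbation lies in the Sobolev ball.

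The third is topological. Equal discs centred on a circle, if they miss its centre, all retract along rays onto arcs of one smaller circle. This determines the persistence diagram in a few lines.

We keep from HKK the use of one-point diagrams realized on circles, the moment scales of the kernel, and the treatment of the variance estimator as a U-statistic. Apart from elementary inequalities and Plancherel's identity, we quote only Esseen's smoothing inequality and the nerve theorem. Both are stated where they are used.

### 1.3 Organization

Sections 2 and 3 describe the model and the statistic. Section 4 states the three main theorems, Section 5 concerns point clouds on a circle, and Section 6 treats aggregation. Theorems 4.1–4.3 and Propositions 5.1 and 6.1 are numbered as in HKK. Appendices A–C contain the complete proofs.

## 2 Preliminaries

### 2.1 Persistence diagrams and intensity functions

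A persistence diagram $D$ is a multiset in $\Omega=\{(b,d):0\le b<d\}$. Its cardinality $|D|$ and all sums over $D$ count multiplicity. A random diagram has intensity $p$ if $\mathbb E\sum_{x\in D}g(x)=\int gp$ for every measurable $g\ge0$. Intensities are extended by zero to $\mathbb R^2$.

For a finite set $\mathcal X\subset\mathbb R^2$, the Čech complex at radius $r$ consists of the subsets whose closed $r$-discs share a point. We write $\mathrm{PD}_1(\mathcal X)$ for the degree-one diagram of this filtration.

### 2.2 Assumptions

The sample sizes satisfy $n,m\ge4$, and $n/m$ stays in a fixed compact subset of $(0,\infty)$. Put $t=n+m$. The norm $\|\cdot\|_r$ refers to Lebesgue measure for functions on $\mathbb R^2$ and to probability for random variables.

**Conditions on the kernel.** Let $\varphi(u)=k^1(u_1)k^2(u_2)$. Each factor is nonnegative, even, continuous and positive definite, lies in $L^1\cap L^2\cap L^4$, and has integral one. In particular, $\varphi(0)>0$. For $\lambda\in(0,1]^2$, set

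$$
\nu=\lambda_1\lambda_2,\qquad \varphi_\lambda(u)=\frac1\nu\,\varphi\Big(\frac{u_1}{\lambda_1},\frac{u_2}{\lambda_2}\Big),\qquad \delta=\sqrt\nu+\frac1{t\sqrt\nu}.
$$

The arithmetic–geometric mean inequality gives $t^{-1/2}\le\delta$.

**Conditions on the weight.** The weight $w$ is positive on $\Omega(M)=\{(b,d)\in\Omega:d<M\}$, is nondecreasing in $d-b$, and has a smooth compactly supported extension to $\mathbb R^2$. Its supremum norm is taken over $\Omega(M)$.

**Conditions on the distributions.** Given $M,N,L>0$, let $\mathcal P$ be the class of laws of random diagrams $D$ satisfying the following.

- **(A1)** $D$ is the diagram, in some fixed degree, of a filtration built on a random point cloud.
- **(A2)** All points of $D$ lie in $\Omega(M)$.
- **(A3)** The intensity $p$ satisfies $\|w^2p\|_2\ge L$.
- **(A4)** There are a random variable $Z\in\mathbb N_0$ and a function $h\ge1$ such that $|D|\le h(Z)$, the diagram has an intensity $p_\ell$ given $Z=\ell$, and $\sum_\ell h(\ell)^3\|w^2p_\ell\|_\infty\,\mathbb P(Z=\ell)\le N$.

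The constant $C$ may change from line to line. It depends only on $M,N,w,\varphi$ and the range of $n/m$, and in the power analysis also on the parameters of the Sobolev ball. Constants $C_L,c_L>0$ may depend on $L$ as well.

### 2.3 Minimax testing framework

We observe independent diagrams $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$, where $P,Q\in\mathcal P$ have intensities $p,q$. Write $f=w(p-q)$. The null class $\mathcal P_0^{\otimes2}$ consists of the pairs with $p=q$. Let $\Psi_\alpha$ be the set of test sequences $(\Delta_{n,m})$ with

$$
\limsup_{n,m\to\infty}\ \sup_{(P,Q)\in\mathcal P_0^{\otimes2}}\mathbb P(\Delta_{n,m}=1)\le\alpha .
$$

For $s_1,s_2,R>0$ and $\hat g(\zeta)=\int e^{-i\langle x,\zeta\rangle}g(x)\,dx$, the anisotropic Sobolev ball is

$$
\mathcal S=\Big\{g\in L^1\cap L^2:\int(|\zeta_1|^{2s_1}+|\zeta_2|^{2s_2})\,|\hat g(\zeta)|^2\,d\zeta\le(2\pi)^2R^2\Big\}.
$$

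Fix $\beta\in(0,1)$. The separation rate $\rho_{n,m}(\Delta)$ is the infimum of all $\rho>0$ such that $\mathbb P(\Delta=0)\le\beta$ whenever $P,Q\in\mathcal P$, $f\in\mathcal S$ and $\|f\|_2\ge\rho$. A sequence $\rho^\dagger_{n,m}\to0$ is a *minimax separation rate* if

$$
0<\inf_{\Psi_\alpha}\liminf_{n,m\to\infty}\frac{\rho_{n,m}(\Delta_{n,m})}{\rho^\dagger_{n,m}}\le\inf_{\Psi_\alpha}\limsup_{n,m\to\infty}\frac{\rho_{n,m}(\Delta_{n,m})}{\rho^\dagger_{n,m}}<\infty .
$$

Finally, put

$$
\bar s=\frac{2}{1/s_1+1/s_2},\qquad \rho_\star=t^{-\bar s/(2\bar s+1)},\qquad\text{so that}\quad t\rho_\star^{2+1/\bar s}=1. \tag{1}
$$

## 3 Test statistic

The kernel between two diagrams is

$$
K(D,D')=\sum_{x\in D}\sum_{y\in D'}w(x)w(y)\varphi_\lambda(x-y).
$$

List the pooled sample as $(D_1,\dots,D_t)=(X_1,\dots,X_n,Y_1,\dots,Y_m)$, and define

$$
U=\sum_{j<k}c_{jk}K(D_j,D_k),\qquad 
c_{jk}=\begin{cases}2/\{n(n-1)\},&j,k\le n,\\ 2/\{m(m-1)\},&j,k>n,\\ -2/(nm),&\text{otherwise.}\end{cases}
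$$

To estimate the variance, let

$$
h_\lambda(E_1,E_2,E_3,E_4)=K(E_1,E_2)+K(E_3,E_4)-K(E_1,E_4)-K(E_2,E_3).
$$

Let $\hat a_P$, $\hat a_Q$ and $\hat a_{PQ}$ be the averages of $h_\lambda^2/4$ over ordered quadruples of observations with distinct indices, of types $(X,X,X,X)$, $(Y,Y,Y,Y)$ and $(X,Y,X,Y)$ respectively. Set

$$
\hat\sigma^2=\frac{2\hat a_P}{n(n-1)}+\frac{2\hat a_Q}{m(m-1)}+\frac{4\hat a_{PQ}}{nm},\qquad T_\lambda=\frac U{\hat\sigma},
$$

with $T_\lambda=0$ if $\hat\sigma=0$. This is exactly the statistic of HKK, with their Hilbert space inner products written out.

## 4 Testing procedure

### 4.1 Hypotheses and test function

To test $p=q$ against $p\ne q$, use $\Delta_{\alpha,\lambda}=\mathbb I(T_\lambda>z_{1-\alpha})$. Here $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$, and $\Phi$ is the standard normal distribution function.

### 4.2 Asymptotic validity

**Theorem 4.1.** *For every $\lambda\in(0,1]^2$,*

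$$
\sup_{(P,Q)\in\mathcal P_0^{\otimes2}}\ \sup_{x\in\mathbb R}\,|\mathbb P(T_\lambda\le x)-\Phi(x)|\le C_L\sqrt\delta .
$$

*In particular, if $\max(\lambda_1,\lambda_2)\to0$ and $t^2\lambda_1\lambda_2\to\infty$, then $T_\lambda$ is uniformly asymptotically standard normal under the null hypothesis, and $(\Delta_{\alpha,\lambda})\in\Psi_\alpha$.*

**Remark 4.1 (Source of the two error terms).** The centred kernel has $L^2$ norm of order $\nu^{-1/2}$, while its norm as a bilinear form stays bounded. The ratio of these norms gives the term $\sqrt\nu$ in $\delta$. The term $1/(t\sqrt\nu)$ is the order of the sum of the third absolute moments of the normalized summands.

### 4.3 Power analysis

We first bound the separation rate of the test from above, and then bound that of every valid test from below.

#### 4.3.1 Upper bound over anisotropic Sobolev balls

**Theorem 4.2.** *Let $\alpha,\beta\in(0,1)$ and $\lambda_i^\star=\rho_\star^{1/s_i}$ for $i=1,2$. Then $(\Delta_{\alpha,\lambda^\star})\in\Psi_\alpha$, and there is a constant $C^\star$, independent of $L$, such that for all sufficiently large $n,m$,*

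$$
\rho_{n,m}(\Delta_{\alpha,\lambda^\star})\le C^\star(n+m)^{-\bar s/(2\bar s+1)} .
$$

#### 4.3.2 Lower bound over anisotropic Sobolev balls

Let $\mathcal R=(M/4,M/2)\times(3M/4,M)$ and $\underline w=\inf_{\mathcal R}w$.

**Theorem 4.3.** *Let $\alpha,\beta\in(0,1)$ with $\alpha+\beta<1$. Suppose that $N>16\|w^2\|_\infty/M^2$ and $4\underline w^2/M\ge L$. There is a constant $C_\star>0$ such that every $(\Delta_{n,m})\in\Psi_\alpha$ satisfies, for all sufficiently large $n,m$,*

$$
\rho_{n,m}(\Delta_{n,m})\ge C_\star(n+m)^{-\bar s/(2\bar s+1)} .
$$

Under these hypotheses, Theorems 4.2 and 4.3 show that $\rho_\star$ is a minimax separation rate and that $\Delta_{\alpha,\lambda^\star}$ attains it. Every minimax separation rate $\rho^\dagger_{n,m}$ is therefore of order $\rho_\star$. The auxiliary parameter $\gamma$ in the statement of HKK is not needed.

## 5 The Čech complex on the circle

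The alternatives used for Theorem 4.3 must satisfy (A1). The next two statements ensure this.

**Proposition 5.1.** *Let $\mathcal X$ be a nonempty finite subset of a circle of radius $d$, and let $\omega$ be the largest angular gap between cyclically consecutive points. If $\omega<\pi$, then $\mathrm{PD}_1(\mathcal X)=\{(d\sin(\omega/2),d)\}$. Otherwise $\mathrm{PD}_1(\mathcal X)$ is empty.*

**Corollary 5.2.** *If a random point $x$ has a density $g$ on $\{(b,d):0<b<d\}$, then $\{x\}=\mathrm{PD}_1(\mathcal X)$ for a random finite planar point cloud $\mathcal X$. This diagram has intensity $g$.*

## 6 Bandwidth-aggregated two-sample test

For $a>0$, let $\ell_t=\min\{(\log_2t)^a,t^{1/4}\}$. Let $\Lambda$ consist of the bandwidths $\lambda=(2^{-k_1},2^{-k_2})$, with $k_1,k_2\in\mathbb Z$, such that $\lambda_1,\lambda_2\le1/\ell_t$ and $t\sqrt\nu\ge\ell_t$. The Bonferroni test is

$$
\Delta^{\rm Bonf}=\mathbb I\Big(\max_{\lambda\in\Lambda}T_\lambda>z_{1-\alpha/|\Lambda|}\Big).
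$$

**Proposition 6.1.** *Let $\alpha,\beta\in(0,1)$ and $a>4$. Then $(\Delta^{\rm Bonf})\in\Psi_\alpha$, and for all $s_1,s_2,R>0$,*

$$
\rho_{n,m}(\Delta^{\rm Bonf})\lesssim\Big(\frac{\sqrt{\log\log t}}{t}\Big)^{\bar s/(2\bar s+1)} .
$$

HKK assume $a>5$. The small gain comes from the error $\delta^{1/2}$ in Theorem 4.1, where their argument gives $\delta^{2/5}$. We do not claim that our exponent is sharp.

## 7 Conclusion

Validity and power both rest on three estimates for one scalar kernel: a moment bound, a bilinear bound and a variance lower bound. Assumption (A4) enters these estimates through a single inequality, and positive definiteness only through $\varphi(0)>0$. Topology is needed only to show that the least favourable alternatives belong to the model.

---

## Supplementary Material

## A Analysis of the test statistic

### A.1 Three kernel estimates

Let $D$ have a law in $\mathcal P$. Conditioning on $Z$ and using (A2) and (A4) gives, for measurable $g\ge0$,

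$$
\mathbb E\Big[|D|^3\sum_{x\in D}w(x)^2g(x)\Big]\le N\int_{\Omega(M)}g . \tag{2}
$$

The same bound holds with a smaller nonnegative power of $|D|$. For $2\le r\le4$ and real $g$, Hölder's inequality gives $|\sum_{x\in D}wg|^r\le\|w\|_\infty^{r-2}|D|^{r-1}\sum_{x\in D}w^2|g|^r$. Hence

$$
\mathbb E\Big|\sum_{x\in D}w(x)g(x)\Big|^r\le C\int_{\Omega(M)}|g|^r . \tag{3}
$$

For independent diagrams $D,D'$ with laws in $\mathcal P$, write $K=K(D,D')$ and

$$
H=K-\mathbb E[K\mid D]-\mathbb E[K\mid D']+\mathbb EK .
$$

Then $H$ has conditional mean zero given either argument.

**Lemma A.1.**

*(a) $\mathbb E|H|^r\le C\nu^{1-r}$ for $2\le r\le4$, and $\|\mathbb E[H^2\mid D]\|_2\le C/\nu$.*

*(b) $|\mathbb E[FHF']|\le N\|F\|_2\|F'\|_2$ for all complex square-integrable $F=F(D)$ and $F'=F'(D')$.*

*(c) If $D$ and $D'$ have the same law, then $\mathbb EH^2\ge c_L/\nu-2N^2$.*

*Proof.* (a) Put $S=\sum_{x\in D}w(x)$. Taking $g=1$ in (3) gives $\mathbb ES^4\le C$. Now fix $D$ and apply (3) to $D'$ with $g(y)=\sum_{x\in D}w(x)\varphi_\lambda(x-y)$. Since $\|g\|_r\le S\|\varphi_\lambda\|_r$ and $\|\varphi_\lambda\|_r^r=\nu^{1-r}\|\varphi\|_r^r$, we obtain

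$$
\mathbb E[K^r\mid D]\le C\nu^{1-r}S^r .
$$

This proves both assertions for $K$. They pass to $H$ because Jensen's inequality gives $\|H\|_r\le4\|K\|_r$ and $\mathbb E[H^2\mid D]\le8(\mathbb E[K^2\mid D]+\mathbb EK^2)$.

(b) We first prove the bound for $K$. Empty diagrams contribute nothing, and for nonempty diagrams

$$
|FF'|\,w(x)w(y)=\Big(|F|\,w(y)\sqrt{|D'|/|D|}\Big)\Big(|F'|\,w(x)\sqrt{|D|/|D'|}\Big).
$$

Apply Cauchy–Schwarz for the positive functional $\mathbb E\sum_{x\in D}\sum_{y\in D'}\varphi_\lambda(x-y)(\cdot)$. By (2) for $D'$ and $\int\varphi_\lambda=1$, the square of the first factor contributes

$$
\mathbb E\Big[\frac{|F|^2}{|D|}\sum_{x\in D}|D'|\sum_{y\in D'}w(y)^2\varphi_\lambda(x-y)\Big]\le N\,\mathbb E|F|^2 .
$$

The second factor is symmetric, so $|\mathbb E[FKF']|\le N\|F\|_2\|F'\|_2$. The bound for $H$ follows from $\mathbb E[FHF']=\mathbb E[(F-\mathbb EF)K(F'-\mathbb EF')]$.

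(c) Taking $F=\mathbb E[K\mid D]$ and $F'=1$ in the bound for $K$ gives $\|\mathbb E[K\mid D]\|_2\le N$. By orthogonality,

$$
\mathbb EH^2=\mathbb EK^2-2\|\mathbb E[K\mid D]\|_2^2+(\mathbb EK)^2\ge\mathbb EK^2-2N^2 .
$$

Let $v=w^2p$. By (2), $v\le N$ almost everywhere, so (A3) gives $\int v\ge L^2/N$. Choose $\eta>0$ such that $\varphi\ge\varphi(0)/2$ on $[-\eta,\eta]^2$. Cover $\Omega(M)$ by $J\le C/\nu$ disjoint rectangles $I$ with sides $\eta\lambda_1$ and $\eta\lambda_2$. The summands of $K$ are nonnegative, so $K^2$ is at least the sum of their squares. Therefore

$$
\mathbb EK^2\ge\iint v(x)v(y)\varphi_\lambda(x-y)^2\,dx\,dy\ge\frac{\varphi(0)^2}{4\nu^2}\sum_I\Big(\int_Iv\Big)^2\ge\frac{\varphi(0)^2}{4\nu^2J}\Big(\int v\Big)^2\ge\frac{c_L}\nu . \qquad\square
$$

### A.2 Decomposition and variance estimation

Let $H_{jk}$ be the centred kernel of the pair $(D_j,D_k)$. Variables $H_{jk}$ belonging to different unordered pairs are orthogonal, as one sees by integrating out an index that occurs in only one pair. The decomposition of Hoeffding (1948) reads

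$$
U=\theta+U_1+U_2,\qquad\theta=\int f\,(f*\varphi_\lambda),\qquad U_1=\sum_j(\eta_j-\mathbb E\eta_j),\qquad U_2=\sum_{j<k}c_{jk}H_{jk}, \tag{4}
$$

where $\eta_j=\sum_{k\ne j}c_{jk}\mathbb E[K(D_j,D_k)\mid D_j]$. Explicitly, $\eta_j$ equals $\sum_{x\in D_j}w(x)(f*\varphi_\lambda)(x)$ multiplied by $2/n$ if $j\le n$, and by $-2/m$ otherwise. Under the null hypothesis, $f=0$ and $U=U_2$.

Put $\sigma^2=\mathbb EU_2^2=\sum_{j<k}c_{jk}^2\mathbb EH_{jk}^2$. Since $|c_{jk}|\asymp t^{-2}$ and $\|f*\varphi_\lambda\|_2\le\|f\|_2$, inequality (3) and Lemma A.1(a) give

$$
\mathbb EU_1^2\le\frac{C\|f\|_2^2}t,\qquad\sigma^2\le\frac C{t^2\nu}. \tag{5}
$$

**Lemma A.2.** *There is $\delta_0\in(0,1/4]$, depending on the same quantities as $C_L$, such that for $\delta\le\delta_0$ and all $P,Q\in\mathcal P$,*

$$
\sigma^2\ge\frac{c_L}{t^2\nu},\qquad\mathbb E\Big(\frac{\hat\sigma^2}{\sigma^2}-1\Big)^2\le C_L\delta^2 .
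$$

*Proof.* For the first bound, keep only the pairs within the first sample, and use Lemma A.1(c) and $\nu\le\delta_0^2$.

In each quadruple defining $\hat\sigma^2$, the first and third entries have the same law, as do the second and fourth. The centring terms therefore cancel. Labelling the entries $1,\dots,4$, we have

$$
h_\lambda=H_{12}+H_{34}-H_{14}-H_{23}.
$$

These four terms are orthogonal and have equal variances. Thus $\mathbb Eh_\lambda^2/4=\mathbb EH_{12}^2$, and $\mathbb E\hat\sigma^2=\sigma^2$. Lemma A.1(a) also gives $\mathbb Eh_\lambda^4\le C\nu^{-3}$ and $\|\mathbb E[h_\lambda^2\mid D]\|_2\le C/\nu$ for each entry $D$.

Let $\hat a$ be one of the three averages, and consider the covariance of two of its summands.

- If the quadruples have no common index, the covariance is zero.
- A fraction $O(1/t)$ of the pairs of quadruples share exactly one observation. The summands are independent given that observation, so their covariance is at most $C\nu^{-2}$.
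- A fraction $O(1/t^2)$ share at least two observations. Their covariance is at most $C\nu^{-3}$.

Hence $\operatorname{Var}\hat a\le C(t^{-1}\nu^{-2}+t^{-2}\nu^{-3})\le C\nu^{-2}\delta^2$. It follows that $\operatorname{Var}\hat\sigma^2\le Ct^{-4}\nu^{-2}\delta^2\le C_L\sigma^4\delta^2$. $\square$

## B Proofs for Sections 4 and 6

### B.1 Proof of Theorem 4.1

We may assume $\delta\le\delta_0$, since otherwise the bound holds after enlarging $C_L$. Under the null hypothesis,

$$
W:=U/\sigma=\sum_{j<k}\xi_{jk},\qquad\xi_{jk}=c_{jk}H_{jk}/\sigma,\qquad\sum_{j<k}\mathbb E\xi_{jk}^2=1 .
$$

Lemma A.2 gives $|c_{jk}|/\sigma\le C_L\sqrt\nu/t$. By Lemma A.1, for all $j\ne k$,

$$
\|\mathbb E[\xi_{jk}^2\mid D_j]\|_2\le\frac{C_L}{t^2},\qquad\mathbb E|\xi_{jk}|^3\le\frac{C_L\delta}{t^2},\qquad|\mathbb E[F(D_j)\xi_{jk}F'(D_k)]|\le\frac{C_L\delta}t\|F\|_2\|F'\|_2 . \tag{6}
$$

**Step 1. Removing two observations.** Let $\psi(u)=\mathbb Ee^{iuW}$. Fix $j<k$, put $\xi=\xi_{jk}$, and write

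$$
W=\xi+A+B+V,\qquad A=\sum_{l\ne j,k}\xi_{jl},\qquad B=\sum_{l\ne j,k}\xi_{kl}.
$$

The remainder $V$ is measurable with respect to $\mathcal G=\sigma(D_l:l\ne j,k)$. Orthogonality and (6) give $\|\xi\|_2,\|A\|_2,\|B\|_2\le C_Lt^{-1/2}$. Split

$$
\mathbb E[\xi e^{iuW}]=\underbrace{\mathbb E\big[\xi e^{iu(A+B+V)}\big]}_{\mathrm I}+\underbrace{\mathbb E\big[\xi(e^{iu\xi}-1)e^{iu(A+B+V)}\big]}_{\mathrm{II}} .
$$

Given $\mathcal G$, the variable $A$ is a function of $D_j$ alone and $B$ is a function of $D_k$ alone. Since $\xi$ is centred in each argument,

$$
\mathrm I=\mathbb E\Big[e^{iuV}\,\mathbb E\big[(e^{iuA}-1)\,\xi\,(e^{iuB}-1)\mid\mathcal G\big]\Big].
$$

Apply the last bound in (6) conditionally on $\mathcal G$, then $|e^{ix}-1|\le|x|$ and Cauchy–Schwarz. This gives

$$
|\mathrm I|\le\frac{C_L\delta}t\,u^2\|A\|_2\|B\|_2\le\frac{C_L\delta u^2}{t^2}.
$$

For the second term, Taylor's formula gives

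$$
\big|\xi(e^{iu\xi}-1)e^{iu(A+B)}-iu\xi^2\big|\le u^2\xi^2(|\xi|+|A|+|B|).
$$

Because $A$ does not involve $D_k$,

$$
\mathbb E[\xi^2|A|]=\mathbb E\big[\mathbb E[\xi^2\mid D_j]\,|A|\big]\le C_Lt^{-5/2},
$$

and the same holds for $B$. Moreover, $V$ is independent of $\xi$, and $|\mathbb Ee^{iuV}-\psi(u)|\le|u|\,\mathbb E|\xi+A+B|\le C_L|u|t^{-1/2}$. Using (6) and $t^{-1/2}\le\delta$, we conclude that

$$
\big|\mathrm{II}-iu\,\psi(u)\,\mathbb E\xi^2\big|\le\frac{C_L\delta u^2}{t^2}.
$$

**Step 2. The differential equation.** Since $\psi'(u)=i\sum_{j<k}\mathbb E[\xi_{jk}e^{iuW}]$, summing over the fewer than $t^2$ pairs gives

$$
|\psi'(u)+u\psi(u)|\le C_L\delta u^2 .
$$

Multiply by $e^{u^2/2}$ and integrate from $0$, where $\psi(0)=1$. This yields

$$
|\psi(u)-e^{-u^2/2}|\le C_L\delta\,e^{-u^2/2}\int_0^{|u|}v^2e^{v^2/2}\,dv\le C_L\delta|u| .
$$

Esseen's smoothing inequality (Feller, 1971, Section XVI.3) states that, for a centred random variable $W$ with characteristic function $\psi$ and any $\tau>0$,

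$$
\sup_x|\mathbb P(W\le x)-\Phi(x)|\le\frac1\pi\int_{-\tau}^\tau\frac{|\psi(u)-e^{-u^2/2}|}{|u|}\,du+\frac4\tau .
$$

With $\tau=\delta^{-1/2}$, the right-hand side is at most $C_L\sqrt\delta$.

**Step 3. Studentization.** By Lemma A.2 and Chebyshev's inequality, $|\hat\sigma/\sigma-1|\le\sqrt\delta\le1/2$ outside an event of probability at most $C_L\delta$. Outside that event,

$$
W\le x-|x|\sqrt\delta\ \Longrightarrow\ T_\lambda\le x\ \Longrightarrow\ W\le x+|x|\sqrt\delta .
$$

Finally, $|\Phi(x\pm|x|\sqrt\delta)-\Phi(x)|\le\sqrt\delta\,|x|\,\Phi'(x/2)\le\sqrt\delta$. Together with Step 2, this proves the theorem. $\square$

### B.2 Proof of Theorem 4.2

The following lemma will also be used for the aggregated test.

**Lemma B.1.** *For each $\beta\in(0,1)$ there is a constant $C_0$, independent of $L,n,m,\lambda$ and $z$, with the following property. If $\delta\le\delta_0$, $z\in\mathbb R$, $f\in\mathcal S$ and*

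$$
\|f\|_2^2\ge C_0\Big(\lambda_1^{2s_1}+\lambda_2^{2s_2}+\frac{1+|z|}{t\sqrt\nu}\Big), \tag{7}
$$

*then $\mathbb P(T_\lambda\le z)\le\beta/2+C_L\delta^2$.*

*Proof.* The function $\hat\varphi$ is real, bounded and continuous, with $\hat\varphi(0)=1$. Hence $\hat\varphi(\zeta)\ge\frac12-C(|\zeta_1|^{2s_1}+|\zeta_2|^{2s_2})$ for all $\zeta$. By Plancherel's identity, for $C_0$ large,

$$
\theta=\frac1{(2\pi)^2}\int\hat\varphi(\lambda_1\zeta_1,\lambda_2\zeta_2)|\hat f(\zeta)|^2\,d\zeta\ge\frac{\|f\|_2^2}2-CR^2(\lambda_1^{2s_1}+\lambda_2^{2s_2})\ge\frac{\|f\|_2^2}4 .
$$

By Lemma A.2, $0<\hat\sigma\le2\sigma$ except with probability at most $C_L\delta^2$. When this holds, (5) and (7) give $z\hat\sigma\le\|f\|_2^2/8$ for $C_0$ large. By (4), the event $T_\lambda\le z$ then forces $|U_1+U_2|\ge\|f\|_2^2/8$. Chebyshev's inequality, (5), (7) and $\nu\le1$ bound the probability of the latter event by

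$$
C\Big(\frac1{t\|f\|_2^2}+\frac1{t^2\nu\|f\|_2^4}\Big)\le\frac C{C_0}+\frac C{C_0^2}.
$$

This is at most $\beta/2$ for $C_0$ large. $\square$

For $\lambda=\lambda^\star$, identity (1) gives $\lambda_i^{2s_i}=1/(t\sqrt\nu)=\rho_\star^2$ and $\delta=\rho_\star^{1/\bar s}+\rho_\star^2\to0$. Validity follows from Theorem 4.1. Lemma B.1 with $z=z_{1-\alpha}$ gives the separation bound, with $(C^\star)^2=C_0(3+|z_{1-\alpha}|)$. $\square$

### B.3 Proof of Theorem 4.3

**Step 1. The alternatives.** Divide $\mathcal R$ into a $J_1\times J_2$ grid of congruent cells, where $J_i=\lceil\rho_\star^{-1/s_i}\rceil$, and put $J=J_1J_2$. Fix $G\in C_c^\infty((0,1)^2)$ with $\int G=0$ and $\int G^2=1$. Let $G_I$ be its copy on the cell $I$, obtained by translating and rescaling the coordinates. For a constant $\kappa\in(0,1]$ and signs $\varepsilon=(\varepsilon_I)\in\{-1,1\}^J$, define

$$
g_0=\frac{16}{M^2}\mathbb I_{\mathcal R},\qquad g_\varepsilon=g_0\Big(1+\kappa\rho_\star\sum_I\varepsilon_IG_I\Big).
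$$

For large $t$, all these functions are probability densities on $\mathcal R$. Since $N>16\|w^2\|_\infty/M^2$ and $\rho_\star\to0$, each of them also satisfies $\|w^2g\|_\infty\le N$ for large $t$. Cauchy–Schwarz gives $\|g\|_2\ge4/M$ for any density $g$ on $\mathcal R$, so $\|w^2g\|_2\ge4\underline w^2/M\ge L$.

Let $P_0$ and $P_\varepsilon$ be the laws of the one-point diagrams whose point has density $g_0$ and $g_\varepsilon$. They belong to $\mathcal P$. Indeed, (A1) is Corollary 5.2, (A2) and (A3) hold by the above, and (A4) holds with $Z$ constant and $h=1$.

**Step 2. Separation and smoothness.** The function $f=w(g_0-g_\varepsilon)$ is smooth and compactly supported in $\mathcal R$, and

$$
\|f\|_2\ge\frac{4\underline w}M\,\kappa\rho_\star . \tag{8}
$$

Fix an integer $\ell\ge\max(s_1,s_2)$. The $G_I$ have disjoint supports, so Leibniz's rule gives $\|f\|_2+J_i^{-\ell}\|\partial_i^\ell f\|_2\le C\kappa\rho_\star$. Now use

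$$
|\zeta_i|^{2s_i}\le J_i^{2s_i}\big(1+|\zeta_i/J_i|^{2\ell}\big),
$$

together with Plancherel's identity and $J_i\le2\rho_\star^{-1/s_i}$. This gives

$$
\int(|\zeta_1|^{2s_1}+|\zeta_2|^{2s_2})|\hat f(\zeta)|^2\,d\zeta\le C\kappa^2\rho_\star^2\,(J_1^{2s_1}+J_2^{2s_2})\le C\kappa^2 .
$$

Thus $f\in\mathcal S$ for every $\varepsilon$, provided $\kappa$ is small. We fix such a $\kappa$ that also satisfies $(e^{\kappa^4/2}-1)^{1/2}<1-\alpha-\beta$.

**Step 3. Indistinguishability.** Let $\varepsilon,\varepsilon'$ be independent uniform sign vectors. Let $\mathcal L$ be the likelihood ratio of the mixture $\mathbb E_\varepsilon[P_0^{\otimes n}\otimes P_\varepsilon^{\otimes m}]$ with respect to the null law $\mathbb P_0=P_0^{\otimes t}$. Since $\int g_0G_I=0$ and $\int g_0G_IG_{I'}=\mathbb I(I=I')/J$,

$$
\mathbb E_0\mathcal L^2=\mathbb E_{\varepsilon,\varepsilon'}\Big(\int_{\mathcal R}\frac{g_\varepsilon g_{\varepsilon'}}{g_0}\Big)^m=\mathbb E_{\varepsilon,\varepsilon'}\Big(1+\frac{\kappa^2\rho_\star^2}J\sum_I\varepsilon_I\varepsilon'_I\Big)^m .
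$$

The base of this power is nonnegative. Using $1+x\le e^x$, then $\cosh x\le e^{x^2/2}$, and finally $J\ge\rho_\star^{-2/\bar s}$ and (1), we get

$$
\mathbb E_0\mathcal L^2\le\cosh\Big(\frac{m\kappa^2\rho_\star^2}J\Big)^J\le\exp\Big(\frac{m^2\kappa^4\rho_\star^4}{2J}\Big)\le e^{\kappa^4/2}.
$$

For $(\Delta_{n,m})\in\Psi_\alpha$, the average power against the pairs $(P_0,P_\varepsilon)$ therefore satisfies

$$
\mathbb E_0[\mathcal L\,\Delta_{n,m}]\le\mathbb P_0(\Delta_{n,m}=1)+(e^{\kappa^4/2}-1)^{1/2}<1-\beta
$$

for all large $n,m$. Hence some pair $(P_0,P_\varepsilon)$ has Type II error greater than $\beta$. By Step 2, the theorem holds with $C_\star=4\underline w\kappa/M$. $\square$

### B.4 Proof of Proposition 6.1

For large $t$ we have $\ell_t=(\log_2t)^a$ and $|\Lambda|=O(\log^2t)$, and $\delta\le2/\ell_t$ for every $\lambda\in\Lambda$. By Theorem 4.1 and a union bound, the Type I error is uniformly at most

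$$
\alpha+C_L|\Lambda|\,\ell_t^{-1/2}=\alpha+O\big((\log t)^{2-a/2}\big)=\alpha+o(1).
$$

For the power, let $\rho=(\sqrt{\log\log t}/t)^{\bar s/(2\bar s+1)}$, and choose powers of two $\lambda_i\in(\rho^{1/s_i}/2,\rho^{1/s_i}]$. Then $t\sqrt\nu\asymp\rho^{-2}\sqrt{\log\log t}$. Each of $\lambda_1$, $\lambda_2$ and $1/(t\sqrt\nu)$ decays polynomially in $t$, so $\lambda\in\Lambda$ for large $t$, and $\delta\to0$.

The Gaussian tail bound gives $0\le z\le\sqrt{2\log(|\Lambda|/\alpha)}\lesssim\sqrt{\log\log t}$ for $z=z_{1-\alpha/|\Lambda|}$ and large $t$. The right-hand side of (7) is therefore $O(\rho^2)$. Since $\Delta^{\rm Bonf}=0$ implies $T_\lambda\le z$, Lemma B.1 completes the proof. $\square$

## C Proofs for Section 5

### C.1 Proof of Proposition 5.1

Place the centre of the circle at the origin, and let $O_r$ be the union of the closed discs $B(x,r)$, $x\in\mathcal X$. We use the functorial nerve theorem for closed convex covers (Bauer et al., 2023). It states that the homology groups of the Čech complex at radius $r$ and of $O_r$ are isomorphic, compatibly with the inclusions as $r$ increases.

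If $r\ge d$, every disc contains the origin. Then $O_r$ is star-shaped, and $H_1(O_r)=0$.

Suppose that $r<d$, and put $r_0=\sqrt{d^2-r^2}$. No disc contains the origin. For a unit vector $e$ and $s>0$,

$$
se\in B(x,r)\iff s+\frac{r_0^2}s\le2\langle e,x\rangle .
$$

The expression $s+r_0^2/s$ is smallest at $s=r_0$. So a disc that contains $se$ also contains $r_0e$, and by convexity it contains the segment between them. Sliding along rays thus deformation retracts $O_r$ onto $r_0E_r$, where

$$
E_r=\{e\in S^1:\langle e,x\rangle\ge r_0\text{ for some }x\in\mathcal X\}.
$$

The maps $O_r\to E_r$, $y\mapsto y/|y|$, are therefore homotopy equivalences, and they commute with the inclusions in $r$.

The set $E_r$ is the union of the closed arcs of half-angle $\arcsin(r/d)$ about the directions of the points of $\mathcal X$. It is the whole circle exactly when $2\arcsin(r/d)\ge\omega$. Otherwise it is a finite disjoint union of arcs, and its first homology vanishes.

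If $\omega\ge\pi$, the first case never occurs for $r<d$, so the diagram is empty. If $\omega<\pi$, it occurs exactly for $d\sin(\omega/2)\le r<d$. On that interval the inclusions between the sets $E_r$ are the identity of $S^1$. The diagram is then the single point $(d\sin(\omega/2),d)$. $\square$

### C.2 Proof of Corollary 5.2

Given $x=(b,d)$ with $0<b<d$, put $\omega=2\arcsin(b/d)\in(0,\pi)$ and

$$
\mathcal X=\{d(\cos j\omega,\sin j\omega):j\in\mathbb Z,\ 0\le j<2\pi/\omega\}.
$$

This cloud depends measurably on $x$, and its largest angular gap is $\omega$. Proposition 5.1 gives $\mathrm{PD}_1(\mathcal X)=\{x\}$. The expected number of diagram points in a Borel set $E$ is $\mathbb P(x\in E)=\int_Eg$. $\square$
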